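\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title[Rigidity with non-integrable vorticity]{Rigidity of stationary and uniformly rotating planar Euler flows with non-integrable vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a planar Euler flow that rotates with angular velocity $\Omega$ and has locally bounded vorticity $\omega$, with $\omega-2\Omega$ of one sign. Fan, Wang, Xie and Zhan proved that $\omega$ is radial if $\omega\in C^1\cap L^1\cap L^\infty$. We replace integrability by growth conditions on the velocity $v$. For $\Omega\ne0$, radial symmetry holds whenever $v=o(|x|)$, and this is optimal. For $\Omega=0$, it holds whenever the kinetic energy in $B_R$ is $o(R)$, for instance if $\omega\in L^{4/3}$ and $v$ is given by the Biot--Savart law. For stationary flows with $k$-fold symmetry, energy $o(R^k)$ suffices, and this is optimal for every $k\ge2$.

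The stationary case rests on a momentum inequality for the maximum of the stream function along segments. In the rotating case we show that an elliptical deformation of the streamlines cannot disappear slowly at infinity.

\medskip
\noindent\textbf{Keywords}: Euler equation, relative equilibria, radial symmetry, infinite circulation.

\noindent\textbf{Mathematics Subject Classification (2020)}: 35Q31, 76B47, 35B06, 35B53.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The Euler equation}
An ideal planar fluid with divergence-free velocity $v$ transports its vorticity $\omega=\partial_1v_2-\partial_2v_1$. Write $x^\perp=(x_2,-x_1)$ and $\nabla^\perp=(\partial_2,-\partial_1)$. A profile that turns rigidly about the origin with angular velocity $\Omega$ solves the Euler equation when
\begin{equation}\label{euler}
\Div\bigl(\omega\,(v+\Omega x^\perp)\bigr)=0\qquad\text{in }\R^2 .
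\end{equation}
By a \emph{rotating flow} we mean a continuous divergence-free field $v$ with $\omega\in L^\infty_{\rm loc}(\R^2)$ that satisfies \eqref{euler} in distributions. It is stationary if $\Omega=0$. We write $v=\nabla^\perp\psi$ and $\Psi=\psi+\frac\Omega2|x|^2$, so that $-\Delta\Psi=\omega-2\Omega$. We work in the range
\begin{equation}\label{sign}
\Omega\le\tfrac12\operatorname*{ess\,inf}\omega
\qquad\text{or}\qquad
\Omega\ge\tfrac12\operatorname*{ess\,sup}\omega .
\end{equation}
The main example is the Biot--Savart velocity $v=K*\omega$, where $K(x)=-x^\perp/(2\pi|x|^2)$. For bounded $\omega$, this integral converges absolutely exactly when
\begin{equation}\label{BS}
\int_{\R^2}\frac{|\omega(y)|}{1+|y|}\dd y<\infty .
\end{equation}

\subsection{Related work}
Rigidity for simply connected patches goes back to Fraenkel \cite{Fr} and Hmidi \cite{Hm}. G\'omez-Serrano, Park, Shi and Yao \cite{GPSY} treated multiply connected patches in the whole range \eqref{sign}, which is sharp. They also treated smooth nonnegative vorticities with compact support when $\Omega\le0$. Fan, Wang and Zhan \cite{FWZ} covered compactly supported $C^2$ vorticities under \eqref{sign}. The closest result is that of Fan, Wang, Xie and Zhan \cite[Theorem~1.1]{FWXZ}: under \eqref{sign}, a solution with $v=K*\omega$ and $\omega\in C^1\cap L^1\cap L^\infty$ is radial. Their proof develops the method of Lions \cite{Li}, which compares the isoperimetric inequality with the Pohozaev identity.

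Other whole-plane theorems make hypotheses on the stagnation set instead of the sign of the vorticity; see \cite{HN,DER,GLXX}. We make no assumption on stagnation points.

\subsection{Motivation and the main result}
Finite circulation is much stronger than \eqref{BS}, and it excludes tails $|x|^{-\alpha}$ with $\alpha\le2$. Some condition at infinity is needed, since shear flows can have positive vorticity. We ask how weak that condition can be.

\begin{theorem}\label{main}
Let $v$ be a rotating flow satisfying \eqref{sign}. Assume one of the following.
\begin{enumerate}
\item[(a)] $\Omega\neq0$ and $v(x)=o(|x|)$ as $|x|\to\infty$.
\item[(b)] $\Omega=0$ and, for some integer $k\ge1$, the function $\psi$ is invariant under the rotation through $2\pi/k$ and
\begin{equation}\label{energy}
\liminf_{R\to\infty}R^{-k}\int_{B_R}|v|^2\dd x=0 .
\end{equation}
\end{enumerate}
Then $\Psi$ and $\omega$ are radially symmetric about some point.
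\end{theorem}

No symmetry is assumed in (b) when $k=1$. For Biot--Savart velocities we obtain the following.

\begin{corollary}\label{cor}
Let $\omega\in L^\infty(\R^2)$ satisfy \eqref{BS}, let $v=K*\omega$, and assume \eqref{euler} and \eqref{sign}. If $\Omega\ne0$, then $\omega$ is radial about the origin. If $\Omega=0$, then $\omega$ is radial about some point, provided that either $\omega\in L^{4/3}(\R^2)$ or $\omega$ is $k$-fold symmetric for some $k\ge2$.
\end{corollary}

\begin{remark}
Since $L^1\cap L^\infty\subset L^{4/3}$, the corollary contains \cite[Theorem~1.1]{FWXZ}. Part (a) of the theorem also covers flows whose vorticity does not decay at all, such as those with bounded velocity.
\end{remark}

\begin{remark}\label{sharp}
Both growth conditions are tested in Appendix~\ref{app}. In (a), no bound $\limsup|v|/|x|\le\varepsilon$ with $\varepsilon>0$ suffices. In (b), for each $k\ge2$ there is a nonradial $k$-fold symmetric flow with positive vorticity and energy $O(R^k)$.
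\end{remark}

\begin{remark}
One case is left open. We do not know whether (b) is optimal for $k=1$. It is natural to expect that $R^{-1}$ can be replaced by $R^{-2}$ there, but we do not prove this.
\end{remark}

\subsection{Outline of the proof}
A multiple $w$ of $\Psi$ is subharmonic. In the stationary case we fix a line and let $M(x)$ be the maximum of $w$ on the segment joining $x$ to its mirror image. Then $M$ satisfies the momentum balance up to a nonnegative defect measure, and it has the same normal momentum flux through the line as $w$. The defect is therefore bounded by a flux at infinity, which vanishes under \eqref{energy}. For $k\ge2$ we argue in the variable $z^k$, where the conformal factor contributes a term of the favorable sign. This construction was suggested by continuous Steiner symmetrization \cite{Br,CHVY}, used for the Euler equation in \cite{FWZ}. The conclusion of Lemma~\ref{chord} is Brock's local symmetry \cite{Br}.

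In the rotating case the distant streamlines are nearly circular, but with no rate. The linearized equation has one neutral mode, which comes from the elliptical flows of constant vorticity. We compare the solution with this exact family, in the spirit of Allard and Almgren \cite{AA}. The logarithmic derivative of the ellipticity turns out to be the derivative of a bounded function plus a square, up to smaller errors. Hence the ellipticity cannot tend to zero slowly, and the streamlines become circular at a power rate. This bounds from above a version of the mass-square defect of \cite{Li,FWXZ}. Fuglede's expansion of the isoperimetric deficit \cite{Fu} shows that a nonzero defect would grow faster than this bound allows.

\subsection{Organization of the paper}
Section~\ref{s2} concerns the Bernoulli function, and Section~\ref{s3} the reflection inequality. Parts (b) and (a) of the theorem are proved in Sections~\ref{s4} and~\ref{s5}, and the corollary at the end of Section~\ref{s5}.

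\section{Level sets and the Bernoulli function}\label{s2}

By \eqref{sign}, a nonzero multiple $w$ of $\Psi$ has $\rho:=\Delta w\ge0$. It lies in $W^{2,p}_{\rm loc}$ for all $p<\infty$, hence in $C^1$. Equation \eqref{euler} says that $\rho\nabla w$ is curl-free. So there is a locally Lipschitz function $H$ with
\begin{equation}\label{sys}
\Delta w=\rho\ge0,\qquad \nabla H=\rho\nabla w .
\end{equation}
The gradient of a Sobolev function vanishes a.e.\ on each of its level sets. Thus $\rho=0$ a.e.\ on $\{\nabla w=0\}$, and therefore
\begin{equation}\label{null}
\rho=0\quad\text{a.e. on }\{\nabla H=0\}.
\end{equation}
The critical values of a function in $W^{2,p}_{\rm loc}(\R^2)$, $p>2$, form a null set \cite{DP,Fi}. So the regular values of $w$ are dense.

\begin{lemma}\label{bern}
Assume that all components of all sets $\{w<t\}$ are bounded.
\begin{enumerate}
\item[(i)] If $t$ is regular, each component $D$ of $\{w<t\}$ is a $C^1$ Jordan domain. The function $H$ is constant on $\partial D$, and $H\le H|_{\partial D}$ in $D$.
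\item[(ii)] Let $C$ be compact and connected. A point $x_*\in C$ that maximizes $w$ on $C$ also maximizes $H$ on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\partial D$ contains a closed $C^1$ level curve. By the strong maximum principle, $w<t$ inside this curve. Since $\{w<t\}$ lies locally on one side of the curve, its interior is $D$. In local $C^1$ coordinates of which $w$ is one, \eqref{sys} says that $H$ depends only on $w$. Hence $H$ is constant on $\partial D$.

For $h>H|_{\partial D}$, the function $\varphi=(H-h)_+\1_D$ is Lipschitz with compact support, and
\[
0\le\int\varphi\,\Delta w=-\int_{\{\varphi>0\}}\rho|\nabla w|^2 .
\]
Thus $\nabla\varphi=0$ a.e., and $\varphi=0$.

(ii) Put $t_*=w(x_*)$. For regular $t>t_*$ let $D_t$ be the component of $\{w<t\}$ containing $C$, and let $F=\bigcap_t\overline{D_t}$. Every point of $\partial F$ is a limit of points of $\partial D_t$ as $t\downarrow t_*$. By (i), $H\ge\max_CH$ on $\partial F$. This proves the claim if $x_*\in\partial F$.

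Otherwise let $U$ be the component of the interior of $F$ containing $x_*$. Since $w\le t_*$ on $F$, the strong maximum principle makes $w$ constant on $U$. Then $H$ is constant on $\overline U$, and $\partial U\subset\partial F$.
\end{proof}

\begin{lemma}\label{Hrad}
If $H$ is nonconstant and radial about a point, then $w$ is radial about that point.
\end{lemma}

\begin{proof}
In polar coordinates, $\rho w_\theta=0$ and $\rho w_r=H'(r)$ a.e. On the set $A=\{H'(r)\ne0\}$ we have $w_\theta=0$ a.e., hence $w_{r\theta}=0$ a.e. So $w$, $w_r$ and $\rho$ are constant on almost every circle in $A$. Outside $A$ we have $\rho=0$ a.e., by \eqref{null}. Thus $\rho$ is radial, and $w$ is a radial function plus an entire harmonic function. The latter is constant on a circle, so it is constant.
\end{proof}

\section{The reflection inequality}\label{s3}

In this section we assume (b), and that $w$ is not constant. Identify $\R^2$ with $\mathbb C$ and define
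\[
W(z^k)=w(z),\qquad G(z^k)=H(z),\qquad \varrho(z^k)=\rho(z),\qquad a(x)=k^{-2}|x|^{2/k-2}.
\]
Then $W$ and $G$ are continuous, $\varrho\in L^\infty_{\rm loc}$, and $W$ is subharmonic in $\R^2$. Away from the origin, $W$ and $G$ have the same regularity as $w$ and $H$, and
\begin{equation}\label{sysW}
\Delta W=a\varrho,\qquad\nabla G=\varrho\nabla W .
\end{equation}
By conformal invariance of the Dirichlet integral, \eqref{energy} becomes
\begin{equation}\label{energyW}
\liminf_{R\to\infty}R^{-1}\int_{B_R}|\nabla W|^2=0 .
\end{equation}

\begin{lemma}\label{bdd}
All components of all sets $\{w<t\}$ are bounded.
\end{lemma}

\begin{proof}
We use Carleman's classical argument. If a component is unbounded, the subharmonic function $u=(W-t)_+$ has a zero on every large circle $\partial B_r$. Then $\int u^2\dd\theta\le4\int u_\theta^2\dd\theta$. For a.e.\ large $r$ it follows that
\[
E(r):=\int_{B_r}|\nabla u|^2\le\int_{\partial B_r}uu_r\le r\int_{\partial B_r}|\nabla u|^2=rE'(r).
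\]
So $E(r)/r$ is eventually nondecreasing, and \eqref{energyW} forces $u=0$. But a subharmonic function on $\R^2$ that is bounded above is constant.
\end{proof}

Every segment is the image of a path under $z\mapsto z^k$. Lemma~\ref{bern}(ii) therefore gives:
\begin{equation}\label{same}
\text{on any segment, a maximum point of $W$ is a maximum point of $G$.}
\end{equation}

\subsection{The defect measure}
Fix $\lambda>0$ and let $\Sigma=\{x_1>\lambda\}$. Write $\tilde x=(2\lambda-x_1,x_2)$ and $\widetilde W(x)=W(\tilde x)$. For $x\in\overline\Sigma$ set
\[
M(x)=\max_{[\tilde x,x]}W,\qquad N(x)=\max_{[\tilde x,x]}G .
\]
Both functions are continuous and nondecreasing in $x_1$. They satisfy $M\ge W$ and $N\ge G$, with equality on $\partial\Sigma$. For a function $U$ put
\[
V[U]=\partial_1U\,\nabla U-\tfrac12|\nabla U|^2e_1 .
\]
If $U\in H^2_{\rm loc}$, then $\Div V[U]=\partial_1U\,\Delta U$. In particular, $\Div V[W]=a\,\partial_1G$ in $\Sigma$.

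\begin{lemma}\label{defect}
The function $M$ is subharmonic in $\Sigma$ and lies in $H^1_{\rm loc}(\Sigma)$. Moreover
\[
\mu:=\Div V[M]-a\,\partial_1N
\]
is a nonnegative measure on $\Sigma$.
\end{lemma}

\begin{proof}
Let $x\in\Sigma$, and let $x_*$ maximize $W$ on $[\tilde x,x]$. If $x_*\in\overline\Sigma$, then $M(x+h)\ge W(x_*+h)$ for small $h$. Otherwise $M(x+h)\ge\widetilde W(\tilde x_*+h)$ for small $h$. In both cases equality holds at $h=0$, so $M$ has the sub-mean value property. A continuous subharmonic function lies in $H^1_{\rm loc}$.

Let $\varrho_*(x)$ equal $\varrho(x)$ on $\{M=W\}$, $\varrho(\tilde x)$ on $\{M=\widetilde W>W\}$, and $0$ elsewhere. At a.e.\ $x$, the density of the absolutely continuous part of $\Delta M$ is
\[
\lim_{r\to0}\frac4{r^2}\Bigl(\frac1{2\pi r}\int_{\partial B_r(x)}M-M(x)\Bigr).
\]
We have $M\ge\max(W,\widetilde W)$, and $a(\tilde x)\ge a(x)$ because $|\tilde x|<|x|$. Comparing the limits for $M$, $W$ and $\widetilde W$ gives $\Delta M\ge a\varrho_*$ as measures.

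Next, $\partial_1N=\varrho_*\partial_1M$. Indeed, $M$ and $N$ are locally Lipschitz on each line $x_2=c\ne0$. By \eqref{same}, $N=G$ on $\{M=W\}$ and $N(x)=G(\tilde x)$ on $\{M=\widetilde W\}$. So the identity holds a.e.\ on these sets by \eqref{sysW}. On the remaining open set, a maximum point stays a maximum point when $x_1$ varies slightly. There $\partial_1M=\partial_1N=0$, again by \eqref{same}.

Denote mollification by a superscript $\varepsilon$. Since $\partial_1M^\varepsilon\ge0$,
\[
\Div V[M^\varepsilon]=\partial_1M^\varepsilon\,\Delta M^\varepsilon\ge\partial_1M^\varepsilon\,(a\varrho_*)^\varepsilon .
\]
Letting $\varepsilon\to0$ gives $\Div V[M]\ge a\varrho_*\partial_1M=a\,\partial_1N$.
\end{proof}

\subsection{Vanishing of the defect measure}

\begin{proposition}\label{vanish}
We have $\mu=0$ and $(N-G)\,\partial_1a=0$ in $\Sigma$.
\end{proposition}

\begin{proof}
\emph{Step 1. The flux through $\partial\Sigma$.} Near $\partial\Sigma$ the function $W$ is $C^1$, so $M$ is locally Lipschitz there, up to the boundary. Let $x$ be a nearby point where $M$ is differentiable. Write a maximum point as $x_*=(\lambda+\tau(x_1-\lambda),x_2)$ with $|\tau|\le1$. The function $y\mapsto W(\lambda+\tau(y_1-\lambda),y_2)$ touches $M$ from below at $x$. Hence
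\[
\nabla M(x)=\bigl(\tau\,\partial_1W(x_*),\ \partial_2W(x_*)\bigr).
\]
Either $|\tau|=1$ or $\partial_1W(x_*)=0$. In both cases $V[M](x)\cdot e_1=V[W](x_*)\cdot e_1$. Thus $(V[M]-V[W])\cdot e_1\to0$ locally uniformly at $\partial\Sigma$, and so does $N-G$.

\emph{Step 2. The flux at infinity.} For the rest of the proof, discs are centered at $\lambda e_1$. Let $\eta$ be a radially nonincreasing cutoff, equal to $1$ on $B_R$ and supported in $B_{2R}$, with $|\nabla\eta|\le C/R$. We test
\[
\mu=\Div\bigl(V[M]-V[W]\bigr)-a\,\partial_1(N-G)
\]
with $\eta$ times a cutoff in $(x_1-\lambda)/\varepsilon$. By Step 1, the second cutoff leaves no boundary term as $\varepsilon\to0$. In $\Sigma$ we have $\partial_1a\le0$, $\partial_1\eta\le0$ and $N\ge G$. Therefore
\begin{equation}\label{flux}
\int_\Sigma\eta\dd\mu+\int_\Sigma\eta\,(N-G)|\partial_1a|
\le\frac CR\int_{\Sigma\cap B_{2R}}\bigl(|\nabla M|^2+|\nabla W|^2\bigr).
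\end{equation}

\emph{Step 3. The energy of $M$.} Let $\varphi$ be a cutoff between $B_{2R}$ and $B_{3R}$. Test $\Delta M\ge0$ with $\varphi^2(M-W)$, which is nonnegative and vanishes on $\partial\Sigma$. This gives
\[
\int_{\Sigma\cap B_{2R}}|\nabla M|^2\le C\int_{B_{3R}}|\nabla W|^2+\frac C{R^2}\int_{B_{3R}}\Bigl(\sup_{B_{3R}}W-W\Bigr)^2 .
\]
Let $\overline W$ be the mean of $W$ on $B_{4R}$. The sub-mean value and Poincar\'e inequalities give $\sup_{B_{3R}}W\le\overline W+C\|\nabla W\|_{L^2(B_{4R})}$. By Poincar\'e's inequality again, the right side of \eqref{flux} is at most $CR^{-1}\int_{B_{4R}}|\nabla W|^2$. By \eqref{energyW}, this tends to zero along a sequence $R\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main} with $\Omega=0$}\label{s4}

We may assume that $w$ is not constant.

\subsection{The case $k\ge2$}
Here $\partial_1a<0$ in $\Sigma$. Proposition~\ref{vanish} gives $N=G$, so $G(x)\ge G(\tilde x)$ in $\Sigma$. Let $\lambda\downarrow0$, and repeat the argument with every unit vector in place of $e_1$. Then $G$ is invariant under all reflections that fix the origin, so $H$ is radial. If $H$ were constant, $w$ would be harmonic by \eqref{null}, contrary to Lemma~\ref{bdd} and the minimum principle. Lemma~\ref{Hrad} finishes the proof.

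\subsection{The case $k=1$}
Now $W=w$ and $a=1$. The hypothesis is invariant under rigid motions, so $\mu=0$ for every half-plane.

\begin{lemma}\label{chord}
Let $x\ne y$ satisfy $w(x)=w(y)$. Suppose that $w<w(x)$ on the open segment between them, and that $(x-y)\cdot\nabla w\neq0$ at both endpoints. Then $\nabla w(x)$ and $\nabla w(y)$ are mirror images in the perpendicular bisector of the segment.
\end{lemma}

\begin{proof}
Choose $\Sigma\ni x$ with $\tilde x=y$. Near $x$ we have $M=\max(w,\tilde w)$, $\partial_1w>0$ and $\partial_1\tilde w>0$. Suppose that $\nabla w(x)\ne\nabla\tilde w(x)$. Then $\{w=\tilde w\}$ is a $C^1$ arc near $x$, with unit normal $n=\nabla(w-\tilde w)/|\nabla(w-\tilde w)|$. On this arc $\Div V[M]$ has a singular part, whose density with respect to length is
\[
\bigl(V[w]-V[\tilde w]\bigr)\cdot n=\tfrac12(\partial_1w+\partial_1\tilde w)\,|\nabla(w-\tilde w)|>0 .
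\]
This is impossible, because $\Div V[M]=\partial_1N$ is locally bounded.
\end{proof}

\emph{Step 1. Regular components are discs.} Let $D$ be a component of $\{w<t\}$, with $t$ regular. The boundary $\gamma$ of a largest disc in $D$ touches $\partial D$ in at least two points. Let $x\ne y$ be contact points. Lemma~\ref{chord} applies to $(x,y')$ for every $y'\in\partial D$ near $y$. Hence $\partial D$ is tangent at $y'$ to the circle through $y'$ that is tangent to $\partial D$ at $x$. These circles are the level curves of
\[
y'\longmapsto\frac{(y'-x)\cdot\nabla w(x)}{|y'-x|^2}.
\]
This function is therefore constant on $\partial D$ near $y$, and so $\partial D=\gamma$ near $y$. The contact set is thus open and closed in $\partial D$, and $\partial D=\gamma$. Lemma~\ref{chord} also shows that $|\nabla w|$ is constant on $\gamma$.

\emph{Step 2. The discs are concentric.} Let $x_0$ minimize $w$ on one such component, and put $t_0=w(x_0)$. For $t>t_0$ let $D_t$ be the component of $\{w<t\}$ containing $x_0$.

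Fix any $t>t_0$. The intersection of the sets $\overline{D_\tau}$ over regular $\tau>t$ is a closed disc. On its boundary, $w=t$ and $|\nabla w|$ equals a constant $q$. By the strong maximum principle its interior is $D_t$, and by Hopf's lemma $q>0$. So for $\tau$ near $t$, the circle $\partial D_\tau$ is the normal graph over $\partial D_t$ of $(\tau-t)/q+o(\tau-t)$. The center of $D_t$ therefore has derivative zero at every $t>t_0$, and the radius is continuous.

The concentric circles $\partial D_t$ fill the complement of $\bigcap_{t>t_0}\overline{D_t}$, and $w=t_0$ on this intersection. Hence $w$ is radial. \qed

\section{Proof of Theorem \ref{main} with $\Omega\ne0$}\label{s5}

Take $w=\Psi/\Omega$, so that
\begin{equation}\label{asym}
\nabla w(x)=x+o(|x|).
\end{equation}
Then $\int_{B_R}\Delta w=(2\pi+o(1))R^2$. So \eqref{sign} means $\Delta w\ge0$, and \eqref{sys} holds. Since $w\to+\infty$, Lemma~\ref{bern} applies. For a function on $\T=\R/2\pi\mathbb Z$ we write
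\[
\avg F=\frac1{2\pi}\int_0^{2\pi}F\dd\theta,\qquad [F]=2\avg{Fe^{-2i\theta}} .
\]

\subsection{The equation of the distant streamlines}
For large $t$, the set $E_t=\{w<t\}$ is bounded by a $C^1$ graph $r=r(t,\theta)$. By \eqref{asym}, uniformly in $\theta$,
\[
r^2=(2+o(1))t,\qquad \partial_t\log r=\frac{1+o(1)}{2t},\qquad\partial_\theta\log r=o(1).
\]
We label these curves by $s=\avg{\log r}$ and define $f$ and $b$ by
\[
\log r=s+f(s,\theta),\qquad b(s)=e^{-4s}t'(s)^2 .
\]
Then $f\in C^1$ and $\avg f=0$. As $s\to\infty$, we have $b\to1$ and $Jf:=(f,f_s,f_\theta)\to0$ uniformly.

With $\sigma=\log r$, the system \eqref{sys} gives
\[
\tfrac12\partial_\sigma(w_\sigma^2-w_\theta^2)+\partial_\theta(w_\sigma w_\theta)=e^{2\sigma}H_\sigma .
\]
Test this with $\Xi=e^{-4s-2f}\zeta(s,\theta)$, where $\zeta$ has compact support and $\avg\zeta=0$. The right side contributes nothing, since $H$ depends only on $s$. We have $w_\sigma=t'/(1+f_s)$ and $w_\theta=-f_\theta w_\sigma$. In the variables $(s,\theta)$ we obtain
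\[
\iint t'(s)^2\Bigl(\frac{1+f_\theta^2}{2(1+f_s)^2}\,\Xi_s-\frac{f_\theta}{1+f_s}\,\Xi_\theta\Bigr)\dd s\dd\theta=0 .
\]
That is, against test functions of zero angular mean,
\begin{equation}\label{eqf}
\partial_s(bP)+b\,(\partial_\theta Q+Y)=0 ,
\end{equation}
where $P,Q,Y$ are the following functions of $Jf$:
\[
P=\frac12-\frac{e^{-2f}(1+f_\theta^2)}{2(1+f_s)^2},\qquad
Q=\frac{e^{-2f}f_\theta}{1+f_s},\qquad
Y=1+2P-\frac{e^{-2f}(1-f_\theta^2)}{1+f_s}.
\]
They vanish at $Jf=0$. Their linear parts are $f+f_s$, $f_\theta$ and $4f+3f_s$.

Put $Z=e^{-2f}$. If the argument $f_s$ is replaced by zero, then
\begin{equation}\label{cancel}
\partial_\theta Q+Y=2-\tfrac12(Z_{\theta\theta}+4Z).
\end{equation}
This has two consequences. First, the ellipses
\[
f^\kappa(\theta)=-\log|1-\kappa e^{2i\theta}|,\qquad\kappa\in\mathbb C,\quad|\kappa|<1,
\]
solve \eqref{eqf} whenever $b$ is constant. They satisfy $\avg{f^\kappa}=0$ and $[f^\kappa]=\kappa$. For them $Z(1+f_\theta^2)=2(1+|\kappa|^2)-(1-|\kappa|^2)^2/Z$ and $[1/Z]=2\kappa/(1-|\kappa|^2)$, so
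\begin{equation}\label{A}
[P(f^\kappa,0,f^\kappa_\theta)]=A(\kappa):=\kappa(1-|\kappa|^2).
\end{equation}
Second, the right side of \eqref{cancel} has no second harmonic, whatever $f$ is. Taylor expansion of \eqref{eqf} in the argument $f_s$ shows that $\Pi:=b[P]$ is $C^1$, with
\begin{equation}\label{Pi}
\Pi'=-b\,[Tf_s]+O(\avg{f_s^2}),\qquad T=e^{-2f}(3+f_\theta^2-2if_\theta).
\end{equation}

\subsection{Comparison with ellipses}
From now on $\kappa(s)=[f(s,\cdot)]$, so $\kappa\to0$. Fix a large $s_0$, and define $\hat b$ and $d$ by
\[
\hat b'=4(b-\hat b),\qquad\hat b(s_0)=1,\qquad d=\hat b-b .
\]
Then $\hat b\to1$ and $d\to0$. We use the norms
\[
\|u\|_\tau^2=\int_{s_0}^\infty e^{-\frac32|s-\tau|}\avg{|u|^2}\dd s .
\]
Functions of $s$ satisfy the Hardy inequality $\|u-u(\tau)\|_\tau\le\frac43\|u'\|_\tau$. In particular $\|b-\hat b(\tau)\|_\tau\le C\|d\|_\tau$.

\begin{lemma}\label{lin}
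If $s_0$ is large enough, then for all $\tau\ge s_0+1$,
\[
\|J(f-f^{\kappa(\tau)})\|_\tau\le C|\kappa(\tau)|\,\|d\|_\tau+Ce^{-3\tau/4}.
\]
\end{lemma}

\begin{proof}
Let $g=f-f^{\kappa(\tau)}$ and $u=\chi(s)g$, where $\chi$ is smooth, $\chi=0$ for $s\le s_0$ and $\chi=1$ for $s\ge s_0+1$. Subtract from \eqref{eqf} the equation for $f^{\kappa(\tau)}$ with the constant coefficient $\hat b(\tau)$. Apart from the zeroth Fourier mode, this gives
\[
u_{ss}+4u_s+4u+u_{\theta\theta}=\partial_sF_1+\partial_\theta F_2+F_3\qquad\text{on }\R\times\T .
\]
Here $F=(F_1,F_2,F_3)$ vanishes for $s<s_0$, and
\[
|F|\le\varepsilon|Jg|+C|\kappa(\tau)|\,|b-\hat b(\tau)|+C\1_{[s_0,s_0+1]},
\]
with $\varepsilon\to0$ as $s_0\to\infty$. Since $Jg$ is bounded, the first term can be absorbed once we show that $\|Ju\|_\tau\le C\|F\|_\tau$ with an absolute constant.

Let $u_n(s)$ be the Fourier coefficients of $u$. They are bounded, and $u_0=0$. For $n=1$ and $n\ge3$, $u_n$ is the convolution of the $n$th coefficient of the right side with
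\[
\Gamma_1=\tfrac12(e^{-s}-e^{-3s})\1_{s>0},\qquad\Gamma_n=-\tfrac1{2n}e^{-2s-n|s|}.
\]
For $j=0,1,2$, the measure $e^{3|s|/4}\Gamma_n^{(j)}$ has total variation at most $Cn^{j-2}$. Young's inequality gives $n\|u_n\|_\tau+\|u_n'\|_\tau\le C\|F_n\|_\tau$, where $F_n$ now denotes the $n$th coefficient of $F$. For $n=2$, the kernel $e^{-4s}\1_{s>0}$ gives the same bound for $u_2'$. Since $u_2(\tau)=0$, Hardy's inequality bounds $u_2$ as well. Summing over $n$ completes the proof.
\end{proof}

\begin{proposition}\label{decay}
As $\tau\to\infty$, $\displaystyle\int_\tau^{\tau+1}\avg{f_\theta^2}\dd s=O(e^{-4\tau/3})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lin}, it suffices to show that $|\kappa(\tau)|<e^{-2\tau/3}$ for all large $\tau$. Suppose that this fails for arbitrarily large $\tau$.

\emph{Step 1. Slow variation.} At such a $\tau$, the lemma and the identity $\kappa'=[f_s]$ give
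\[
|\kappa(s)/\kappa(\tau)-1|\le C\|d\|_\tau+Ce^{-\tau/12}\qquad\text{for }|s-\tau|\le1 .
\]
The right side tends to zero. So, for large $\tau$, the bound $|\kappa(\tau)|\ge e^{-2\tau/3}$ passes from $\tau$ to $\tau+1$, and so on. Consequently $\kappa$ is eventually nonzero, and $\kappa(s+h)/\kappa(s)\to1$ uniformly for $|h|\le1$. In particular $|\kappa(s)|\ge e^{-s/4}$ eventually.

Set $\cD(\tau)=\|d\|_\tau+e^{-\tau/2}$. Then $\cD\to0$ and $\cD(s')\le e^{3|s-s'|/4}\cD(s)$. We write $u=O_p(E)$ if the norm of $u$ in $L^p((\tau,\tau+1)\times\T)$ is $O(E(\tau))$, and define $o_p(E)$ in the same way. Put
\[
g(s,\cdot)=f(s,\cdot)-f^{\kappa(s)},\qquad\ell=\kappa'/\kappa,\qquad A=A(\kappa(s)).
\]
Then $[g]=0$, and Lemma~\ref{lin} gives
\begin{equation}\label{sizes}
f_s,\ Jg=O_2(|\kappa|\cD),\qquad \ell,\ d=O_2(\cD).
\end{equation}

\emph{Step 2. First order.} Define $\xi=\Pi/(\hat bA)-1$ and $\beta=(\hat bA)'/(\hat bA)$. Then
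\begin{equation}\label{xi}
\xi'=\frac{\Pi'}{\hat bA}-(1+\xi)\beta .
\end{equation}
The linear part of $P$ is $f+f_s$, so \eqref{A} and \eqref{sizes} give $[P]=A+\kappa'+o_2(|\kappa|\cD)$. Using also \eqref{Pi} and $\hat b'=-4d$, we find
\[
\xi=\ell-d+o_2(\cD),\qquad\beta=\ell-4d+o_2(\cD),\qquad\frac{\Pi'}{\hat bA}=-3\ell+o_2(\cD).
\]
Thus $\xi=O_2(\cD)$ and $\xi'=O_1(\cD)$, so $\xi\to0$ pointwise. Now \eqref{xi} reads $\xi'=-4\xi+o_2(\cD)$. Since $\cD$ varies at exponential rate at most $3/4$, integration gives
\begin{equation}\label{first}
\xi=o(\cD),\qquad\text{and hence}\qquad\ell=d+o_2(\cD).
\end{equation}

\emph{Step 3. Second order.} We have $b/\hat b=1-d/\hat b$. By \eqref{first}, $[Tf_s]/A=3d+o_2(\cD)$ and $\xi\beta=o_1(\cD^2)$. By \eqref{sizes}, $\avg{f_s^2}/A=O_1(|\kappa|\cD^2)$. So \eqref{Pi} and \eqref{xi} yield
\begin{equation}\label{second}
\xi'+\beta+\frac{[Tf_s]}A=3d^2+o_1(\cD^2).
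\end{equation}

We next write the real part of the third term as a derivative. Let $T^\kappa$ be the value of $T$ on $f^\kappa$, and let $U=(T^\kappa-3)/A$. Then $U$ is bounded and $|\partial_sU|\le C|\ell|$. We have $f_s=\partial_sf^\kappa+g_s$ with $[g_s]=0$, and $|T-T^\kappa|\le C|Jg|$. Hence \eqref{sizes} gives
\[
\frac{[Tf_s]}A=\frac{[T^\kappa\partial_sf^\kappa]}A+[gU]'+O_1(|\kappa|\cD^2).
\]
Write $\kappa=\nu e^{i\vartheta}$ with $\nu>0$, so that $f^\kappa(\theta)=f^\nu(\theta+\vartheta/2)$. Then
\[
\frac{[T^\kappa\partial_sf^\kappa]}A
=\frac{\nu'\,[T^\nu\partial_\nu f^\nu]+\frac12\vartheta'\,[T^\nu f^\nu_\theta]}{\nu(1-\nu^2)} .
\]
The function $f^\nu$ is even, and $T^\nu(-\theta)=\overline{T^\nu(\theta)}$. So the second bracket is purely imaginary. The first is a real smooth function of $\nu$, equal to $3$ at $\nu=0$. The real part of the quotient is therefore the derivative of $3\log\nu$ plus a bounded function of $\nu$.

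Likewise, $\operatorname{Re}\beta$ is the derivative of $\log\nu$ plus a bounded function. The functions $\xi$ and $[gU]$ are bounded. Integrating the real part of \eqref{second} from a large $s_1$, we obtain
\begin{equation}\label{lyap}
4\log|\kappa(s)|=\int_{s_1}^s\bigl(3d^2+o_1(\cD^2)\bigr)+O(1).
\end{equation}
Since $d$ is bounded, Fubini's theorem gives $\int_{s_1}^s\cD^2\le C_0\int_{s_1}^sd^2+C$, with $C_0$ absolute. If $s_1$ is large enough, the right side of \eqref{lyap} is thus bounded below. This contradicts $\kappa\to0$.
\end{proof}

\subsection{Vanishing of the mass-square defect}
For large $t$ let $h(t)$ be the value of $H$ on $\partial E_t$. By Lemma~\ref{bern}, $h(t)$ is nondecreasing and $H\le h(t)$ on $E_t$. It is not eventually constant, by \eqref{null} and because $\int\rho=\infty$. So $h(t)<h_\infty:=\sup H$. The sets $F_h=\{H<h\}$ are bounded for $h<h_\infty$. For $h$ near $h_\infty$ we have $F_h=E_t$ for some $t$ with $h(t)=h$, and $t\to\infty$ as $h\uparrow h_\infty$.

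For $\min H\le h<h_\infty$ define
\[
m(h)=\int_{F_h}\rho\dd x,\qquad\delta(h)=m(h)^2-8\pi\int_{\R^2}(h-H)_+\dd x .
\]
For a.e.\ $h$, the set $F_h$ has finite perimeter $L(h)=\mathcal H^1(\{H=h\})$ and outer normal $\nabla H/|\nabla H|=\nabla w/|\nabla w|$. By \eqref{null} and the coarea formula, $m$ is locally absolutely continuous. Together with the divergence theorem, this gives, for a.e.\ $h$,
\[
m=\int_{\{H=h\}}|\nabla w|\dd\mathcal H^1,\qquad m'=\int_{\{H=h\}}|\nabla w|^{-1}\dd\mathcal H^1 .
\]
The Cauchy--Schwarz and isoperimetric inequalities give $mm'\ge L^2\ge4\pi|F_h|$. Therefore
\begin{equation}\label{dprime}
\delta'=2(mm'-4\pi|F_h|)\ge2mm'\Bigl(1-\frac{4\pi|F_h|}{L^2}\Bigr)\ge0,\qquad\delta(\min H)=0 .
\end{equation}

\begin{proposition}\label{dzero}
The function $\delta$ vanishes identically.
\end{proposition}

\begin{proof}
\emph{Step 1. Upper bound.} Let $h=h(t)$ with $t$ large. Since $F_h\subset E_t\subset\{H\le h\}$, \eqref{null} gives
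\[
m(h)=\int_{\partial E_t}|\nabla w|\dd\mathcal H^1=(2\pi+o(1))e^{2s}.
\]
For any point $c$, multiplying $\nabla H=\Delta w\,\nabla w$ by $x-c$ and integrating over $E_t$ gives the Pohozaev identity
\[
4\int_{\R^2}(h-H)_+\dd x=\int_{\partial E_t}\bigl((x-c)\cdot n\bigr)|\nabla w|^2\dd\mathcal H^1 .
\]
If $c=o(e^s)$, then $\partial E_t$ is also a polar graph $r=r_c(\theta)$ about $c$. Put $q=|\nabla w|$. Applying Cauchy--Schwarz as in \cite{FWXZ}, we obtain
\begin{equation}\label{upper}
\begin{aligned}
\delta(h)&=\Bigl(\int q\sqrt{r_c^2+r_c'^2}\dd\theta\Bigr)^2-2\pi\int q^2r_c^2\dd\theta\\
&\le2\pi\int q^2r_c'^2\dd\theta=(1+o(1))\,m^2\avg{(r_c'/r_c)^2}.
\end{aligned}
\end{equation}
Take $c=0$, so that $r_c'/r_c=f_\theta$. By Proposition~\ref{decay}, $\delta\le Cm^{4/3}$ along a sequence $h\uparrow h_\infty$.

\emph{Step 2. Lower bound.} Now let $F_h=E_t$, and let $c$ be its barycenter. We follow \cite{Fu}. Write $r_c=\bar r(1+u)$ with $\avg u=0$; then $\|u\|_{C^1}=o(1)$. The barycenter condition $\avg{(1+u)^3e^{i\theta}}=0$ shows that the first harmonics of $u$ are $O(\avg{u^2})$. Hence $\avg{u^2}\le(\frac14+o(1))\avg{u'^2}$. Moreover
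\[
L=2\pi\bar r\Bigl(1+\bigl(\tfrac12+o(1)\bigr)\avg{u'^2}\Bigr),\qquad|F_h|=\pi\bar r^2\bigl(1+\avg{u^2}\bigr).
\]
Using \eqref{upper}, we get
\[
1-\frac{4\pi|F_h|}{L^2}\ge\bigl(\tfrac34-o(1)\bigr)\avg{u'^2}\ge\bigl(\tfrac34-o(1)\bigr)\frac\delta{m^2}.
\]
By \eqref{dprime}, $\delta'\ge(\frac32-o(1))\,\delta m'/m$. So $\delta m^{-7/5}$ is nondecreasing near $h_\infty$. By Step 1 it tends to zero along a sequence, since $m\to\infty$ and $\frac43<\frac75$. Thus $\delta=0$ near $h_\infty$, and then everywhere by \eqref{dprime}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
By Proposition~\ref{dzero}, $mm'=L^2=4\pi|F_h|>0$ for a.e.\ $h\in(\min H,h_\infty)$. For such $h$, the set $F_h$ is a disc up to a null set. On its boundary circle $\nabla w$ is normal and has constant length, so $w$ is constant there too. Let $c(h)$ be the center, and let $X(h)=\int_{F_h}x\rho\dd x$. Green's formula gives $X=mc$ a.e., and the coarea formula gives $X'=m'c$ a.e. So the locally absolutely continuous function $X/m$ is constant. The discs are therefore concentric, $H$ is radial, and Lemma~\ref{Hrad} applies.
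\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $I(R)=\int_{B_R}|\omega|$. Condition \eqref{BS} gives $\sum_j2^{-j}I(2^j)<\infty$. It also shows that the vorticity outside $B_{2R}$ contributes $o(1)$ to $v$, uniformly on $B_R$. Since $\omega$ is bounded, the rest contributes at most $CI(2R)^{1/2}=o(R^{1/2})$.

If $\Omega\ne0$, part (a) shows that $\Psi$ and $\omega$ are radial about a point $x_0$. The first fact gives $v(x_0)+\Omega x_0^\perp=0$, and the second gives $v(x_0)=0$. So $x_0=0$.

Let $\Omega=0$. If $\omega\in L^{4/3}$, then $v\in L^4$ by the Hardy--Littlewood--Sobolev inequality. Hence $\int_{B_R}|v|^2=o(R)$, and (b) holds with $k=1$. In general, splitting $K$ at $|x|=1$ and using Young's inequality gives
\[
\int_{B_R}|v|^2\le CI(2R)+CI(2R)^2\log R+o(R^2).
\]
Summability implies $\liminf_j j\,(2^{-j}I(2^j))^2=0$. So \eqref{energy} holds for every $k\ge2$. Finally, $\psi$ inherits any rotational symmetry of $\omega$.
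\end{proof}

\appendix
\section{Sharpness of the growth conditions}\label{app}

The examples announced in Remark~\ref{sharp} are of classical type.

\subsection{Rotating flows}
We use an elliptical patch in a weak strain; compare \cite{MS}. Let $E=\{x_1^2/\alpha^2+x_2^2<1\}$ with $\alpha>1$. Let $U$ be its logarithmic potential, with $\Delta U=\1_E$. In $E$ we have $U=(x_1^2+\alpha x_2^2)/(2+2\alpha)+\text{const}$. There is a unique $\gamma$ for which
\[
w=U+\tfrac12|x|^2+\gamma(x_2^2-x_1^2)
\]
is constant on $\partial E$, and $\gamma\to0$ as $\alpha\to1$. For any $\Omega\ne0$, the function $\Psi=\Omega w$ defines a rotating flow satisfying \eqref{sign}. Its vorticity $-\Omega\1_E$ is not radial, while $\limsup|v|/|x|=2|\Omega\gamma|$ is arbitrarily small.

\subsection{Stationary flows}
We use solutions of Liouville's equation; see \cite{EGLX} for their relation to function theory. For $k\ge2$, let $y=(y_1,y_2)$ be the entire solution of $y''=z^{k-2}y$ with $y(0)=(1,0)$ and $y'(0)=(0,1)$. The Wronskian is $1$, so $w=\log|y|^2$ solves $\Delta w=4e^{-2w}$. Thus $\psi=-w$ defines a stationary flow with vorticity $4e^{-2w}>0$.

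It is $k$-fold symmetric, because $y_1$ and $y_2/z$ are power series in $z^k$. We have $\partial_z^2e^w=z^{k-2}e^w$. If $w$ were radial about $z_0$, then $(z-z_0)^2z^{k-2}$ would be real everywhere, which is false.

The Liouville--Green asymptotics \cite{Ol} cover a neighborhood of infinity by finitely many sectors with the following property. In each sector, the scalar equation has a basis of solutions $y_\pm$ with $y_\pm'/y_\pm\sim\pm z^{k/2-1}$. There $|y|$ is comparable to $|y_+|+|y_-|$. Hence $|\nabla w|\le2|y'|/|y|=O(|z|^{k/2-1})$, and $\int_{B_R}|v|^2=O(R^k)$.

\begin{thebibliography}{99}
\bibitem{AA} W. K. Allard and F. J. Almgren, On the radial behavior of minimal surfaces and the uniqueness of their tangent cones, Ann. of Math. 113 (1981).
\bibitem{Br} F. Brock, Continuous rearrangement and symmetry of solutions of elliptic problems, Proc. Indian Acad. Sci. Math. Sci. 110 (2000).
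\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics, Invent. Math. 218 (2019).
\bibitem{DP} L. De Pascale, The Morse--Sard theorem in Sobolev spaces, Indiana Univ. Math. J. 50 (2001).
\bibitem{DER} F. De Regibus, F. Esposito and D. Ruiz, Rigidity results for finite energy solutions to the stationary 2D Euler equations, arXiv:2505.04542.
\bibitem{EGLX} A. Eremenko, C. Gui, Q. Li and L. Xu, Rigidity results on Liouville equation, arXiv:2207.05587.
\bibitem{FWXZ} B. Fan, Y. Wang, C. Xie and W. Zhan, Rigidity of stationary and uniformly rotating planar Euler flows in the $C^1$ Yudovich class, arXiv:2609.30664.
\bibitem{FWZ} B. Fan, Y. Wang and W. Zhan, Remarks on radial symmetry of stationary and uniformly-rotating solutions for the 2D Euler equation, arXiv:2506.05034.
\bibitem{Fi} A. Figalli, A simple proof of the Morse--Sard theorem in Sobolev spaces, Proc. Amer. Math. Soc. 136 (2008).
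\bibitem{Fr} L. E. Fraenkel, \emph{An Introduction to Maximum Principles and Symmetry in Elliptic Problems}, Cambridge University Press, 2000.
\bibitem{Fu} B. Fuglede, Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$, Trans. Amer. Math. Soc. 314 (1989).
\bibitem{GPSY} J. G\'omez-Serrano, J. Park, J. Shi and Y. Yao, Symmetry in stationary and uniformly rotating solutions of active scalar equations, Duke Math. J. 170 (2021).
\bibitem{GLXX} C. Gui, Q. Li, C. Xie and H. Xu, Pressure estimates and classifications for steady $H^1_{\rm loc}$-solutions to two-dimensional incompressible Euler equations, arXiv:2609.32647.
\bibitem{HN} F. Hamel and N. Nadirashvili, A Liouville theorem for the Euler equations in the plane, Arch. Ration. Mech. Anal. 233 (2019).
\bibitem{Hm} T. Hmidi, On the trivial solutions for the rotating patch model, J. Evol. Equ. 15 (2015).
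\bibitem{Li} P.-L. Lions, Two geometrical properties of solutions of semilinear problems, Applicable Anal. 12 (1981).
\bibitem{MS} D. W. Moore and P. G. Saffman, Structure of a line vortex in an imposed strain, in \emph{Aircraft Wake Turbulence and Its Detection}, Plenum, 1971.
\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\end{thebibliography}

\end{document}
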